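\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\CAWGN}{C_\mathrm{AWGN}}
\newcommand{\CDSSS}{C_\mathrm{DSSS}}
\newcommand{\CPPM}{C_\mathrm{PPM}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Short Proof of the Channel Uncertainty Thresholds
for Spread Spectrum and PPM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Porrat, Tse and Nacu determined how fast the number of channel paths $L$ may
grow with the bandwidth $W$ if a system with duty cycle is to reach the
wideband capacity. The threshold is of order $W$ for direct sequence spread
spectrum and of order $\log W$ for pulse position modulation. We give a short
proof of both theorems and both converses. The converses follow from a single
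inequality, which involves the signal only through the sum of its squared
autocorrelations. Achievability for pulse position modulation follows from the
probability that two independent signals collide at the receiver, with no
analysis of a detector or of the delay pattern. The proof applies to any
distribution of the delays, and for spread spectrum with unknown delays it
needs only $L/W\to0$.
\end{abstract}

\section{Introduction}

This paper concerns the rates that spreading signals can sustain over a
multipath channel as the bandwidth grows without bound. With received power $P$
and noise density $N_0$, the benchmark is the wideband capacity of the additive
white Gaussian noise (AWGN) channel, $\CAWGN=P/N_0$ nats per second.
{\em Kennedy}~\cite{kennedy}, {\em Gallager}~\cite{gallager} and
{\em Telatar \& Tse}~\cite{telatar} showed that frequency shift keying with
duty cycle reaches it in spite of fading. Signals that are spread evenly in
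time and frequency behave differently: over rich multipath their rate tends to
zero, by results of~\cite{telatar}, of
{\em M\'edard \& Gallager}~\cite{medard} and of
{\em Subramanian \& Hajek}~\cite{subramanian}.

{\em Porrat, Tse \& Nacu}~\cite{ptn} found how far duty cycle alone can repair
this. When the path delays are known, direct sequence spread spectrum (DSSS)
reaches $\CAWGN$ if $L/W\to0$ and falls short if $L$ is linear in $W$. Pulse
position modulation (PPM) reaches $\CAWGN$ if $L/\log W\to0$, and its rate
vanishes if $L/\log W\to\infty$.

The thresholds are easy to guess from the energy $\En$ of an active coherence
period, which the duty cycle sets. Learning $L$ gains is cheap when
$\En\gg L$. The modulation turns energy into information efficiently when
$\En\ll W$ for DSSS, and when $\En\ll\log W$ for PPM. Capacity should be
reached when there is room for $\En$ between the two scales.

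Our contribution is a proof that stays close to this picture. Beyond the chain
rule and the entropy of a Gaussian vector, it uses one consequence of Jensen's
inequality, the variational bound of {\em Donsker \& Varadhan}~\cite{dv}. One
test function in that bound gives both converses, and a second gives PPM
achievability. Both devices are borrowed. The first adapts the way
{\em Russo \& Zou}~\cite{russo} and {\em Xu \& Raginsky}~\cite{xu} bound
sub-Gaussian statistics by mutual information. The second is the second moment
calculation of Gaussian detection theory, see
{\em Ingster \& Suslina}~\cite{ingster} and {\em Banks et al.}~\cite{banks}.

It is useful to compare with later work on the same problem.
{\em Zwecher \& Porrat}~\cite{zwecher} also obtain a converse from a lower
bound on the information that the output carries about the channel. They treat
unknown delays, by an analysis of the minimum mean square error estimate. They
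also note that the delays cost about $L\log(W/L)$ nats, and this observation is
the reason for our weaker condition in the case of unknown delays.
{\em G\'omez-Cuba et al.}~\cite{gomez}, extending
{\em Lozano \& Porrat}~\cite{lozano}, use the same decomposition for rich
scattering with duty cycle, with a converse for Rayleigh fading. From
\cite{telatar,ptn} we keep the split into a coherent rate and a penalty, and
the log-determinant estimates. The parameter $\kappa$ below is a form of the
``fourthegy'' of~\cite{subramanian}.

Section~\ref{sec:model} sets up the model, Section~\ref{sec:results} states the
theorems, and Section~\ref{sec:discussion} compares the proof with the original
one. Section~\ref{sec:penalty} bounds the penalty for an arbitrary signal, and
Sections~\ref{sec:dsss} and~\ref{sec:ppm} apply the bounds to DSSS and PPM.

\section{Channel Model and Signals}
\label{sec:model}

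We use the real, cyclic, block fading model of~\cite{ptn}. The coherence time
$T_c$ and the delay spread $T_d\le T_c$ are fixed. A coherence period has
$K=\lfloor WT_c\rfloor$ samples, indexed modulo $K$. The transmitter is active
in a fraction $\theta\in(0,1]$ of the periods, known to the receiver, and in an
active period
\begin{equation}
Y_i=\sqrt{\En}\sum_{l=1}^L G_lX_{i-D_l}+Z_i,\qquad
\En=\frac{2PT_c}{N_0\theta},\qquad \E\|X\|^2=1 .
\label{eq:model}
\end{equation}
Our $X$ is that of~\cite{ptn} divided by $\sqrt K$. Choosing $\theta$ is the
same as choosing $\En\ge2PT_c/N_0$.

The vectors $X,G,D,Z$ are independent, and the channel is drawn afresh in each
period. The noise $Z$ is standard Gaussian. The delays are integers
$0\le D_1<\dots<D_L<\lfloor WT_d\rfloor$. They are uniform in~\cite{ptn}, but
here they may have any law. The gains are IID with mean zero and variance
$1/L$, their law is determined by $L$, and the receiver does not know their
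values. The impulse response $h\in\mathbb R^K$ equals $G_l$ at position $D_l$
and zero elsewhere, so $Y=\sqrt{\En}\,h*X+Z$ and $\|h\|=\|G\|$.

For achievability, the mean channel energy $\E\|G\|^2=1$ must not come from
events of vanishing probability. We express this as
\begin{equation}
\text{the variables }\|G\|^2,\ L=1,2,\dots,\text{ are uniformly integrable.}
\tag{U}
\end{equation}
Section~\ref{sec:gains} shows that~\cite{ptn} already relies on (U), and that
it cannot simply be omitted.

A mutual information of $I$ nats per active period gives the rate
$\theta I/T_c=(2I/\En)\,\CAWGN$. We therefore work with the fractions of
capacity
\[
\eta=\frac2{\En}I(X;Y),\qquad
\eta_D=\frac2{\En}I(X;Y|D),\qquad
\eta_{G,D}=\frac2{\En}I(X;Y|G,D).
\]
Independence of the input and the channel gives $\eta\le\eta_D\le\eta_{G,D}$,
and $\eta_{G,D}\le1$ by~(\ref{eq:awgn}) below. The rates $\CDSSS$ and $\CPPM$
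are $\CAWGN\sup_\theta\eta_D$ when the receiver knows the delays, and
$\CAWGN\sup_\theta\eta$ when it does not.

For $v\in\mathbb R^K$, and for the input $X$, define
\[
r_v(t)=\sum_i v_iv_{i+t},\qquad
\Phi(v)=\sum_{t=0}^{K-1}r_v(t)^2,\qquad
\kappa=\E\,\Phi(X).
\]
If $v$ has independent zero mean coordinates and $\E\|v\|^2=1$, expanding the
square gives
\begin{equation}
\E\big[\Phi(v)-\|v\|^4\big]=\E\sum_{t\ne0}r_v(t)^2\le2 ,
\label{eq:auto}
\end{equation}
as the appendix verifies.

\subsection{Spread Spectrum Signals}

The chips $X_i$ are IID $N(0,1/K)$. Then $\E\|X\|^4=1+2/K$, so $\kappa\le5$
by~(\ref{eq:auto}). As in~\cite{ptn}, the converse also covers pseudo-random
chips, for which $|r_X(0)-1|\le d/K$ and $|r_X(t)|\le d/K$ for $t\neq0$, with
$d$ constant. These have $\kappa\le(1+d)^2+d^2$.

\subsection{PPM Signals}

A period is divided into a whole number $N$ of symbols. Each symbol has one
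sample equal to $N^{-1/2}$, the pulse, and is zero elsewhere. The converse
assumes only that the symbol time $T_c/N$ is bounded below, that is, $N$ is
bounded. It allows any joint law of the pulse positions, with or without guard
time.

For achievability, each symbol consists of a fixed signaling time $T_s$
followed by a guard time $T_d$, so $N=T_c/(T_s+T_d)$. The pulse positions
$J_1,\dots,J_N$ are independent and uniform over the first
$M=\lfloor WT_s\rfloor$ samples of their symbols. The guard time keeps all
echoes of a pulse inside its own symbol.

\section{Summary of the Results}
\label{sec:results}

These are the two theorems of~\cite{ptn}. All limits are taken as
$W\to\infty$.

\begin{Theorem}[DSSS with duty cycle]
\label{th:dsss}
\mbox{}

{\em Part 1:} Under (U), if $L/W\to0$ and the delays are known, then
$\CDSSS\to\CAWGN$.

{\em Part 2:} The same holds when the delays are unknown.

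{\em Converse:} If $L/W\to\alpha>0$ and $|G_l|\le B/\sqrt L$ for a constant
$B$, then $\limsup\CDSSS<\CAWGN$, with known or unknown delays.
\end{Theorem}

\begin{Theorem}[PPM with duty cycle]
\label{th:ppm}
Suppose that $\|G\|^2\to1$ in probability as $L\to\infty$, or more generally
that (U) holds. If $L/\ln W\to0$ and the delays are known, then
$\CPPM\to\CAWGN$.

{\em Converse:} If $L/\ln W\to\infty$, the gains are Gaussian and the symbol
time is bounded below, then $\CPPM\to0$, with known or unknown delays.
\end{Theorem}

In~\cite{ptn}, Part~2 requires $L\log W/W\to0$, and Theorem~\ref{th:ppm} has
the further hypothesis that $\max_l|G_l|\to0$ in probability.

\section{Discussion}
\label{sec:discussion}

\subsection{The Condition on the Gains}
\label{sec:gains}

Condition (U) holds whenever $\sqrt L\,G_l$ has a fixed law, because averages
of identically distributed integrable variables are uniformly integrable. It
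also holds when $\|G\|^2\to1$ in probability, because then
$\E\big|\|G\|^2-1\big|=2\,\E(1-\|G\|^2)^+\to0$.

The DSSS theorem of~\cite{ptn} does not say how the law of the gains varies
with $L$. Its proof uses a bound of $3$ on the fourth moment of the frequency
response. At frequency zero that bound gives
$\E\|G\|^4\le\E(\sum_lG_l)^4\le3$, which implies (U). With no restriction at
all the statement would be false. Take $L=\lfloor\sqrt W\rfloor$ and let each
gain be nonzero with probability $L^{-4}$. Then $p=\Pr(G\ne0)\le L^{-3}$, and
the AWGN bound on the event $G\neq0$ gives
$\eta_{G,D}\le\frac{pK}{\En}\ln(1+\frac{\En}{pK})$, which tends to zero
uniformly in $\theta$.

\subsection{Comparison with the Original Proof}

We refer to the arXiv version of~\cite{ptn}. There, PPM achievability uses a
threshold receiver, three error events, and a combinatorial theorem on the
translates of a random set of delays. Proposition~\ref{prop:ppm} replaces all
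of these.

The two converses have separate proofs in~\cite{ptn}. For PPM, the system is
compared with an auxiliary one that has no inter-symbol interference. For DSSS,
a bound is imported from~\cite{telatar}, and the outcome is below capacity only
when $B^2dT_d/T_c$ is small. For IID chips that argument also takes
$\E|r_X(t)|$, $t\ne0$, to be of order $1/K$, whereas it is of order
$1/\sqrt K$. Inequality~(\ref{eq:upper}) replaces both proofs. It works with
squared correlations, allows inter-symbol interference, and needs no relation
among $B$, $d$, $T_d$ and $T_c$.

The longer analysis does yield an explicit receiver and finite bandwidth
estimates. These are not part of the theorems, and we do not reproduce them.

\section{Channel Uncertainty Penalty}
\label{sec:penalty}

Let $U'$ have the law of $U$ and be independent of $Y$. The variational
bound~\cite{dv} states that, for integrable $f(U,Y)$,
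\begin{equation}
I(U;Y)\ge\E f(U,Y)-\ln\E\,e^{f(U',Y)} .
\label{eq:dv}
\end{equation}
In our applications the densities $p(y|u)$ are positive, and~(\ref{eq:dv}) is
Jensen's inequality $\E\ln V\le\ln\E V$ for $V=e^{f(U,Y)}p(Y)/p(Y|U)$.

From here on $U=\sqrt L\,G$ denotes the normalized gains. The converses use the
property
\begin{equation}
\E\,e^{\langle v,U\rangle}\le e^{B^2\|v\|^2/2}\qquad
\text{for all }v\in\mathbb R^L .
\label{eq:subg}
\end{equation}
Gaussian gains satisfy it with $B=1$. Gains bounded by $B/\sqrt L$ satisfy it
too, since convexity and $\E U_l=0$ give
$\E e^{tU_l}\le\cosh(tB)\le e^{B^2t^2/2}$. Let $\varphi(s)=\ln(1+s)/s$, which
decreases from $1$ to $0$ on $(0,\infty)$.

\begin{Proposition}
\label{prop:penalty}
Every input satisfies
\begin{equation}
\eta_D\ge\eta_{G,D}-\varphi(\En/L),\qquad
\eta\ge\eta_D-\frac{2L}{\En}\ln\frac{eK}{L}.
\label{eq:lower}
\end{equation}
If (\ref{eq:subg}) holds and $\kappa<\infty$, then also
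\begin{equation}
\eta_D\le\varphi(\En/K)-\frac1{B^2(1+\kappa\En/L)} .
\label{eq:upper}
\end{equation}
\end{Proposition}

{\em Discussion of Proposition~\ref{prop:penalty}:}
The first bound reduces achievability to a known channel. Let $I_h$ be the
mutual information between $X$ and $Y$ for a fixed response $h$, and suppose
that
\begin{equation}
\frac2{\En}I_h\ge\|h\|^2-\delta(h),\qquad\delta(h)\ge0 .
\label{eq:loss}
\end{equation}
Since also $I_h\ge0$, averaging gives
$\eta_{G,D}\ge1-\E\min\{\|h\|^2,\delta(h)\}$. Under (U) this minimum is
uniformly integrable, and therefore
\begin{equation}
\delta(h)\to0\text{ in probability and }\En/L\to\infty
\quad\Longrightarrow\quad\eta_D\to1 .
\label{eq:criterion}
\end{equation}

{\em Proof of Proposition~\ref{prop:penalty}:}
Write~(\ref{eq:model}) as $Y=AU+Z$, where $A_{il}=\sqrt{\En/L}\,X_{i-D_l}$ and
$U$ has identity covariance. The matrix $Q=A^{T}A$ has entries
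$(\En/L)\,r_X(D_l-D_m)$. The lags within a row are distinct, so
\begin{equation}
\E\tr Q=\En,\qquad\E\tr Q^2\le\kappa\En^2/L .
\label{eq:traces}
\end{equation}
With the penalty $\Delta=I(G;Y|X,D)$, the chain rule reads
\[
I(X;Y|D)=I(X,G;Y|D)-\Delta .
\]
Gaussian vectors maximize entropy under a second moment constraint, so
\begin{equation}
I(X;Y|G,D)\le I(X,G;Y|D)\le\frac K2\ln\Big(1+\frac{\En}K\Big),
\label{eq:awgn}
\end{equation}
and, using also the concavity of the logarithm,
\[
\Delta\le\frac12\E\ln\det(I+Q)\le\frac L2\ln\Big(1+\frac{\En}L\Big).
\]
This proves the first bound in~(\ref{eq:lower}). The second follows from
\[
I(X;Y|D)-I(X;Y)\le H(D)\le\ln\binom KL\le L\ln\frac{eK}L .
\]

For~(\ref{eq:upper}) we need a lower bound on $\Delta$. Fix $X$ and $D$, and
apply~(\ref{eq:dv}) to
\[
f(u,y)=\lambda\langle u,A^Ty\rangle-\tfrac12B^2\lambda^2\|A^Ty\|^2,
\qquad\lambda=\frac1{B^2(1+\kappa\En/L)} .
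\]
By~(\ref{eq:subg}), $\E e^{f(U',y)}\le1$ for every $y$. Since $A^TY=QU+A^TZ$,
the mean of $\langle U,A^TY\rangle$ is $\tr Q$ and the mean of $\|A^TY\|^2$ is
$\tr Q^2+\tr Q$. Averaging over $X$ and $D$ with~(\ref{eq:traces}),
\[
\Delta\ge\lambda\En-\tfrac12B^2\lambda^2\En\,(1+\kappa\En/L)
=\tfrac12\lambda\En .
\]
Subtracting this from~(\ref{eq:awgn}) gives~(\ref{eq:upper}).
\hfill$\blacksquare$

\section{Spread Spectrum Bounds}
\label{sec:dsss}

\subsection{When Does the Rate Reach Capacity?}

Parts 1 and 2 of Theorem~\ref{th:dsss} rest on the following bound.

\begin{Proposition}
\label{prop:dsss}
IID Gaussian chips satisfy~(\ref{eq:loss}) with
$\delta(h)=\dfrac{\En}{2K}\Phi(h)$.
\end{Proposition}

{\em Discussion of Proposition~\ref{prop:dsss}:}
Let $L/W\to0$ and put $\Lambda=L\ln(eK/L)$, so that $L\le\Lambda=o(K)$. Choose
$\En=\sqrt{K\Lambda}$, which is allowed for large $W$. Then $\En/K\to0$ and
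$\En/\Lambda\to\infty$.

Given $D$, the coordinates of $h$ are independent, so $\Phi(h)-\|h\|^4$ has
mean at most $2$ by~(\ref{eq:auto}). Also $\|h\|^2$ has mean $1$. By Markov's
inequality $\Phi(h)$ is bounded in probability, and thus $\delta(h)\to0$ in
probability. Now~(\ref{eq:criterion}) gives $\eta_D\to1$, which is Part~1, and
(\ref{eq:lower}) gives $\eta\ge\eta_D-2\Lambda/\En\to1$, which is Part~2.

{\em Proof of Proposition~\ref{prop:dsss}:}
The Gaussian vector $\sqrt{\En}\,h*X$ has covariance
$\Sigma_{ij}=(\En/K)\,r_h(i-j)$. Applying $\ln(1+s)\ge s-s^2/2$ to the
eigenvalues of $\Sigma$,
\[
2I_h=\ln\det(I+\Sigma)\ge\tr\Sigma-\tfrac12\tr\Sigma^2
=\En\|h\|^2-\frac{\En^2}{2K}\Phi(h).
\tag*{$\blacksquare$}
\]

\subsection{When Does It Fall Short?}

{\em Proof of the Converse to Theorem~\ref{th:dsss}:}
Apply~(\ref{eq:upper}). If $\En\ge K$, its right side is at most
$\varphi(1)=\ln2$. If $\En\le K$, bound $\varphi$ by $1$ and replace $\En$ by
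$K$ in the second term. For every duty cycle, then,
\[
\eta\le\eta_D\le\max\Big\{\ln2,\ 1-\frac1{B^2(1+\kappa K/L)}\Big\}.
\]
Here $K/L\to T_c/\alpha$, and $\kappa$ is bounded for both kinds of chips.
Hence the right side stays bounded away from $1$.
\hfill$\blacksquare$

\section{PPM Bounds}
\label{sec:ppm}

\subsection{When Does the Rate Reach Capacity?}

The direct part of Theorem~\ref{th:ppm} rests on the following bound.

\begin{Proposition}
\label{prop:ppm}
PPM with guard time and independent uniform positions
satisfies~(\ref{eq:loss}) with
$\delta(h)=\dfrac{2NL^2}{M\En}\,e^{\En\|h\|^2}$.
\end{Proposition}

{\em Discussion of Proposition~\ref{prop:ppm}:}
Let $L/\ln W\to0$ and choose $\En=\sqrt{L\ln W}$, which is allowed for large
$W$. Then $\En/L\to\infty$ and $\En/\ln W\to0$. By Markov's inequality,
$\En\|h\|^2\le\frac12\ln W$ with probability tending to one. On that event
$\delta(h)=O(L^2/\sqrt W)\to0$. So $\eta_D\to1$ by~(\ref{eq:criterion}), as the
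theorem claims.

{\em Proof of Proposition~\ref{prop:ppm}:}
Fix $h$, let $S=\sqrt{\En}\,h*X$, and let $S'$ be an independent copy with
pulse positions $J'_n$. Because of the guard time,
$\|S\|^2=\|S'\|^2=\En\|h\|^2$. Apply~(\ref{eq:dv}) to $S$ and $Y=S+Z$ with
$f(s,y)=\langle s,y\rangle-\frac12\|s\|^2$. Since
$\E e^{\langle s,Z\rangle}=e^{\|s\|^2/2}$, we obtain
\[
I_h=I(S;Y)\ge\tfrac12\En\|h\|^2-\ln\E\,e^{\langle S,S'\rangle}.
\]
The inner product is at most $\En\|h\|^2$. It is zero unless two echoes
collide, that is, unless $J_n+D_l=J'_n+D_m$ for some $n,l,m$. Each of these
$NL^2$ events has probability at most $1/M$. Therefore
\[
\ln\E\,e^{\langle S,S'\rangle}\le\E\,e^{\langle S,S'\rangle}-1
\le\frac{NL^2}M\,e^{\En\|h\|^2}.
\tag*{$\blacksquare$}
\]

\subsection{When Does It Fall Short?}

{\em Proof of the Converse to Theorem~\ref{th:ppm}:}
A PPM signal has $0\le r_X(t)\le1$ and $\sum_tr_X(t)=(\sum_iX_i)^2=N$, so
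$\kappa\le N$. With $B=1$, inequality~(\ref{eq:upper}) gives
\[
\eta_D\le1-\frac1{1+N\En/L}\le\frac{N\En}L .
\]
The input takes at most $K^N$ values, so also $\eta_D\le2N\ln K/\En$.
Multiplying the two bounds eliminates the duty cycle:
\begin{equation}
\eta\le\eta_D\le N\sqrt{\frac{2\ln K}L}.
\label{eq:ppmconv}
\end{equation}
This tends to zero when $N$ is bounded and $L/\ln W\to\infty$.
\hfill$\blacksquare$

\noindent{\bf Note.}
The proof of~(\ref{eq:ppmconv}) is valid for every $\En>0$ and for any number
of pulses up to $N$. It bounds the information per unit energy in each period
separately. Summing over the periods, the converse also covers duty cycles that
silence individual symbols on a schedule known to the receiver.

\section{Conclusion}

Both thresholds come from one property of the channel. For bounded or Gaussian
gains, and any signal with bounded $\kappa$, the gain uncertainty penalty is a
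vanishing fraction of the energy exactly when $\En/L\to\infty$. The modulation
decides how large $\En$ can be made before energy is wasted, and that scale is
$W$ for spread spectrum and $\log W$ for PPM.

\appendix

We verify~(\ref{eq:auto}). Let $\sigma_i^2=\E v_i^2$ and fix $t\ne0$ modulo
$K$. The term $\E[v_iv_{i+t}v_jv_{j+t}]$ vanishes unless
$\{j,j+t\}=\{i,i+t\}$, because otherwise some index occurs exactly once. For
each $i$ this leaves at most two values of $j$, each contributing
$\sigma_i^2\sigma_{i+t}^2$. Hence
\[
\sum_{t\ne0}\E\,r_v(t)^2\le2\sum_{t\neq0}\sum_i\sigma_i^2\sigma_{i+t}^2
\le2\Big(\sum_i\sigma_i^2\Big)^2=2 .
\]

\end{document}
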